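# Optimal Quickest Detection of Covariance Changes in Multiple Data Streams Using Ordered Eigenvalue Shrinkage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order optimal delay for detecting an unknown change in the covariance matrix of $K$ Gaussian data streams, where $K$ may grow with the average run length $\gamma$ at any rate $\gamma^{o(1)}$. The benchmark is an oracle that knows every eigenvalue of the post-change covariance but not its eigenvectors. Its optimal delay is the number of observations at which the sample eigenvalues carry $\log\gamma$ nats of information. One test, with no tuning parameters, attains this delay simultaneously for all spectra in a broad class. Hence no rotation-invariant procedure, whichever shrinkage estimator it uses, is asymptotically faster at any covariance in the class. The delay is also evaluated in closed form. When $K\gg\log\gamma$ and the eigenvalues are $1+h_i$, it is the root $n$ of $-\frac14\sum_{i,j}\log(1-nh_ih_j/K)=\log\gamma$. The proofs rest on a finite-sample fact: oracle shrinkage preserves the order of the sample eigenvalues.

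**Index Terms:** Sequential change detection, covariance change, shrinkage estimation, random matrices, average detection delay.

## I. Introduction

In sensor arrays, radar and network monitoring, a new source or a fault often changes how the streams vary together while leaving their means intact. Quickest change detection asks for an alarm soon after such an event, subject to a lower bound $\gamma$ on the mean time to a false alarm. See [1] for a recent survey of the multi-stream problem.

For a fixed number $K$ of streams, the optimal delay is asymptotic to $\log\gamma$ divided by a Kullback–Leibler divergence, even when the post-change parameter is unknown [2], [3]. This is a poor guide when $K$ is large, because learning the parameter then takes most of the time. Halme, Veeravalli and Koivunen [4] showed that James–Stein shrinkage reduces this cost for a mean shift, and they named covariance changes as an open direction. Two questions arise. How much of the cost of dimension is unavoidable? Can one procedure remove all the rest, at every post-change parameter?

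For covariance changes, Xie, Moustakides and Xie [5] proved first-order optimality of a subspace test in fixed dimension. Malinas, Song, Robinson and Hero [6] let $K$ grow and found the best shrinkage estimator within one family of tests. Moen [7] obtained delay rates that are optimal up to logarithmic factors, and Bao et al. [8] proposed a spectral monitoring statistic. We know of no lower bound with the exact constant in the regime where the dimension affects the leading term.

The related fixed-sample literature mostly concerns a fixed significance level. Cai and Ma [9] found minimax separation rates. Onatski, Moreira and Hallin [10] found the limiting likelihood ratio for a fixed number of weak spikes, and Dobriban [11] constructed optimal linear spectral statistics for specified spiked alternatives. Bianchi et al. [12] computed error exponents for one spike. Change detection needs levels near $1/\gamma$, adaptation to an unknown spectrum of any rank, and control of how evidence accumulates in time.

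The contributions are as follows.

1. We prove a lower bound on the delay of every procedure, including those that know the post-change eigenvalues (Theorem 1).
2. We construct one test that attains the bound for every spectrum in the class (Theorem 2). Eigenvalues may move in either direction, and neither rank nor sparsity is assumed.
3. We evaluate the optimal delay for all spectra when $K^2\ll\log\gamma$ or $K\gg\log\gamma$, and for fixed spikes when $K\asymp\log\gamma$ (Theorem 3).

Section II sets up the problem and proves the order property. Section III contains the main results, Section IV gives examples, and Section V concludes. The longer proofs are in the appendices.

**Notation.** We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Haar measure on the orthogonal group is $dU$. Limits are taken as $\gamma\to\infty$. The positive constants $c,C$ do not depend on $\gamma$. To prove a limit or an $O(\cdot)$ bound, we pass freely to subsequences.

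## II. Preliminaries

### A. Problem formulation

The observations $X_1,X_2,\ldots\in\mathbb R^K$ are independent. They are $\mathcal N(0,I)$ before an unknown time $\nu$ and $\mathcal N(0,\Sigma)$ from time $\nu$ on. Any known pre-change covariance reduces to $I$ by whitening. Put

$$H=\Sigma-I,\qquad p_k=\operatorname{tr}H^k,\qquad \Xi=I-\Sigma^{-1},\qquad b=\log\gamma .$$

The eigenvalues of $H$ are $h_1,\dots,h_K$. The divergence per observation is $\mathsf I=\mathsf I(\Sigma)=\frac12(\operatorname{tr}H-\log\det\Sigma)$.

**False alarm criterion.** $\mathcal C_\gamma$ is the class of stopping times with $\mathbb E_\infty T\ge\gamma$, where $\mathbb E_\infty$ refers to no change.

**Delay criterion.** We use Lorden's delay [2],

$$\mathcal D^\Sigma(T)=\sup_\nu\operatorname{ess\,sup}\mathbb E^\Sigma_\nu\big[(T-\nu+1)^+\mid X_1,\dots,X_{\nu-1}\big].$$

The benchmark is the delay of an oracle that knows the eigenvalues of $\Sigma$:

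$$\mathcal D^*(\Sigma)=\inf_{T\in\mathcal C_\gamma}\sup_U\mathcal D^{U\Sigma U^\top}(T).$$

Both $K$ and $\Sigma$ may depend arbitrarily on $\gamma$, subject to the following standing assumption for a fixed $M>1$:

$$M^{-1}I\preceq\Sigma\preceq MI,\qquad \gamma^{-o(1)}\le\mathsf I\le M\sqrt{\log\gamma},\qquad K\le\gamma^{o(1)}.\tag{A}$$

Under (A), $\mathsf I\asymp p_2\asymp\|\Xi\|_F^2$. The assumption covers any change of fixed divergence, however it is spread over the streams. It also covers changes with $\mathsf I\asymp K$ when $K=O(\sqrt{\log\gamma})$.

### B. Review of existing procedures

When $\Sigma$ is known, the CuSum test has delay $(1+o(1))b/\mathsf I$. Otherwise one usually maximizes the likelihood over $\Sigma$ [3], or substitutes an estimate computed from earlier observations [13], [14]. The analysis in [6] concerns the window-limited test of [14], with a window proportional to $K$ and $K=o(\sqrt b)$. It also allows a change in mean.

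The standard covariance estimators, including the shrinkage estimators in [6], keep the sample eigenvectors and modify the eigenvalues. The resulting tests are *invariant*: rotating all observations by a common orthogonal matrix leaves the stopping time unchanged. Every invariant $T\in\mathcal C_\gamma$ satisfies $\mathcal D^\Sigma(T)\ge\mathcal D^*(\Sigma)$.

### C. The oracle shrinkage estimator

Take $n$ post-change observations and write $X=[X_1,\dots,X_n]=\Sigma^{1/2}G$, with $G$ standard Gaussian. Unsubscripted $\mathbb E$ and $\mathbb P$ refer to this law. Let

$$W=XX^\top=V\operatorname{diag}(x)V^\top,\quad x_1\ge\dots\ge x_K,\qquad t=n/K,\quad m=\min(n,K),\quad N=\max(n,K).$$

The signs of the columns $v_i$ of $V$, and the basis of the kernel of $W$, are chosen uniformly at random. Let $a_1\ge\dots\ge a_K$ be the eigenvalues of $\Xi$.

The Haar mixture of the laws $\mathcal N(0,U\Sigma U^\top)^{\otimes n}$ has log-likelihood ratio

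$$\ell(x)=\log\int\exp\Big(\tfrac12\sum_{i,j}x_ia_jU_{ij}^2\Big)dU-\tfrac n2\log\det\Sigma\tag{1}$$

against no change. This is also the log-likelihood ratio of the eigenvalues $x$.

Let $\langle\cdot\rangle$ denote the average over $U$ with density proportional to the integrand in (1). For $f\in\mathbb R^K$, put $F=U\operatorname{diag}(f)U^\top$ and $[F]_i=\langle F_{ii}\rangle$. Two choices of $f$ matter.

- For $f=a$, write $B$ for $F$ and put $\xi_i=[B]_i$. Given $x$, the matrix $V^\top\Xi V$ has the law of $B$. The function $\ell$ is convex and $\nabla\ell=\xi/2$.
- When $f$ lists the eigenvalues $\sigma_1\ge\dots\ge\sigma_K$ of $\Sigma$, put $\hat\sigma_i=[F]_i$. Under the Haar mixture, the posterior mean of the covariance is $\hat\Sigma=V\operatorname{diag}(\hat\sigma)V^\top$. The off-diagonal terms vanish by sign symmetry.

The matrix $\hat\Sigma$ is the oracle shrinkage estimator; see [15], [16]. Order preservation is a classical theme in covariance estimation [17]. We need it for every monotone function of $\Sigma$.

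**Lemma 1 (Order preservation).** *If $a$, $x$ and $f$ are nonincreasing, then $[F]_1\ge\dots\ge[F]_K$.*

*Proof.* By continuity, assume that $a$ has distinct entries. Let $Y_s=\operatorname{diag}(a)+Z_s$, where $Z$ is the symmetric matrix Brownian motion whose density at time $s$ is proportional to $\exp(-\operatorname{tr}Z^2/4s)$. The eigenvalues $\lambda_1(s)>\dots>\lambda_K(s)$ of $Y_s$ never collide. Let $u_i(s)$ be the eigenvectors, and put

$$\pi_i(s)=\mathbb E\big[u_i(s)^\top\operatorname{diag}(f)u_i(s)\mid\lambda(\cdot)\big].$$

The one-particle eigenvector moment flow of Bourgade and Yau [18, Thm. 3.1] states that

$$\dot\pi_i=\sum_{j\ne i}c_{ij}(\pi_j-\pi_i),\qquad c_{ij}=(\lambda_i-\lambda_j)^{-2},\qquad\pi(0)=f.$$

The differences $d_k=\pi_k-\pi_{k+1}$ therefore solve a linear system. The coefficient of $d_k$ in $\dot d_i$ is

$$\sum_{j\le k}(c_{ij}-c_{i+1,j})\quad\text{if }k<i,\qquad\sum_{j>k}(c_{i+1,j}-c_{ij})\quad\text{if }k>i.$$

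Both are nonnegative because the $\lambda_j$ are ordered. A linear system with nonnegative off-diagonal coefficients preserves nonnegativity, so $\pi(1)$ is nonincreasing.

Given $\lambda(1)=x$, the transposed eigenvector matrix has the density that defines $\langle\cdot\rangle$. Hence $[F]_i=\mathbb E[\pi_i(1)\mid\lambda(1)=x]$. This proves the claim for almost every $x$, and then for all $x$ by continuity. ∎

## III. Change detection using ordered eigenvalues

Define the information in the sample eigenvalues, its increments, and the time at which it reaches $b$:

$$D_n=\mathbb E\,\ell(x),\qquad\Delta_n=D_{n+1}-D_n,\qquad n^*=\min\{n:D_n\ge b\}.$$

We show that $n^*$ is the optimal delay.

### A. The information lower bound

**Lemma 2.** *The sequence $\Delta_n$ is nondecreasing, and*

$$\mathsf I\ge\Delta_n\ge c\,\mathbb E|\hat\sigma-\mathbf 1|^2\ge c\max\Big\{\frac{p_1^2}{K},\ \frac{p_2^2}{p_2+2M^2K^2/n}\Big\}.$$

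*Proof.* Under the Haar mixture, $\Delta_n$ is the expected divergence from $\mathcal N(0,I)$ of the predictive law of the next observation. The predictive densities form a martingale. Convexity of the divergence gives monotonicity and $\Delta_n\le\mathsf I$.

The predictive law has mean zero and covariance $\hat\Sigma$, so its divergence is at least $\mathsf I(\hat\Sigma)\ge c|\hat\sigma-\mathbf 1|^2$. Next, $\sum_i(\hat\sigma_i-1)=p_1$. Finally, $Z=W/n-I$ satisfies $\mathbb E\operatorname{tr}((\hat\Sigma-I)Z)=p_2$ and $\mathbb E\|Z\|_F^2\le p_2+2M^2K^2/n$. The Cauchy–Schwarz inequality gives both remaining bounds. ∎

In particular, $D_n/n$ is nondecreasing, and $\Delta_n\ge cp_2$ once $n\ge K^2/p_2$. By (A),

$$n^*\ge b/\mathsf I\ge\sqrt b/M,\qquad\log n^*=o(b),\qquad b\le D_{n^*}\le(1+o(1))b.\tag{2}$$

The next lemma bounds the fluctuations of $\ell$ by the growth rate of its mean. Put $J=N\,\mathbb E\sum_{i\le m}\xi_i^2$.

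**Lemma 3.** *If $n\ge n^*/2$, then $J$ and $\operatorname{Var}\ell$ are $O(n\Delta_n+b)$.*

*Proof.* Assume $t\to t_\infty\in[0,\infty]$. The mean of the $\xi_i$ is $\bar\xi=\operatorname{tr}\Xi/K=(p_1+O(p_2))/K$.

Suppose $t_\infty>0$, so that $N=O(n)$. The function $M^2\sigma-(1-1/\sigma)$ increases on $[1/M,M]$. Lemma 1 therefore gives

$$0\le\xi_i-\xi_j\le M^2(\hat\sigma_i-\hat\sigma_j)\qquad(i<j).$$

Squaring and summing over pairs yields $\sum_i(\xi_i-\bar\xi)^2\le M^4|\hat\sigma-\mathbf 1|^2$. Since $p_2+K^2/n=O(K)$, Lemma 2 also gives $K\bar\xi^2=O(\Delta_n)$. Hence $J=O(n\Delta_n)$.

Suppose $t_\infty=0$. By (2), $p_2=O(\sqrt b)=O(n)=o(K)$. Lemma 4 in Appendix A shows that $\max_i|\xi_i|=O((|p_1|+p_2)/K)$ outside an event of probability $e^{-cK}$. Always $|\xi|^2\le\|\Xi\|_F^2=O(p_2)$. Thus $J=O(tp_1^2+tp_2^2+1)=O(n\Delta_n+b)$.

Finally, $|\nabla_G\ell|^2\le M\sum_ix_i\xi_i^2$, and Gaussian concentration gives $\mathbb E(x_1-CN)^+\le C$. By the Gaussian Poincaré inequality, $\operatorname{Var}\ell\le C(J+p_2)$. ∎

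**Theorem 1.** *Under (A), $\mathcal D^*(\Sigma)\ge(1-o(1))\,n^*$.*

*Proof.* Fix $0<\varepsilon<1/4$ and let $n=\lfloor(1-2\varepsilon)n^*\rfloor$. By convexity and (2),

$$D_n\le(1-2\varepsilon+o(1))b,\qquad\Delta_n\le D_{n^*}/(n^*-n).$$

Lemma 3 gives $\operatorname{Var}\ell=O(b)$, so $\mathbb P(\ell>(1-\varepsilon)b)\to0$.

We now use Lai's argument [3]. For $T\in\mathcal C_\gamma$, there is a $\nu$ with $\mathbb P_\infty(T\ge\nu)>0$ and $\mathbb P_\infty(T<\nu+n\mid T\ge\nu)\le n/\gamma$. Otherwise, summing over blocks of length $n$ would give $\mathbb E_\infty T<\gamma$.

Let the change occur at this $\nu$, with a Haar-distributed rotation. A change of measure bounds the conditional probability of $T<\nu+n$ by

$$e^{(1-\varepsilon)b}\,n/\gamma+\mathbb P(\ell>(1-\varepsilon)b)=o(1).$$

The Haar average of the delays is therefore at least $(1-o(1))n$, uniformly in $T$. Let $\varepsilon\downarrow0$. ∎

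### B. The ordered spectral scan test

The test scans over windows and over monotone weightings of the eigenvalues. For a window of length $w$, put $m=\min(w,K)$ and $N=\max(w,K)$. Let $x^{k,w}\in\mathbb R^m$ list, in decreasing order, the $m$ largest eigenvalues of $\sum_{i=k-w+1}^kX_iX_i^\top$. Define

$$\Lambda_w(\phi)=\log\mathbb E_\infty\exp(\phi\cdot x^{w,w})\in(-\infty,\infty].$$

The weights are rounded to a finite dictionary. Fix an integer $q\ge2$, and use the levels $\beta_j=q(1+1/q)^{-j}$, $j\ge0$, that are at least $1/(qN)$. A nonnegative nonincreasing vector $\alpha\in\mathbb R^m$ is rounded in three steps.

1. Let $k_j$ be the number of entries that are at least $\beta_j$.
2. If $\beta_j\le1/q$ and $k_j>0$, round $k_j$ down to an integer of the form $\lceil(1+1/q)^l\rceil$, $l\ge0$.
3. Put $\alpha'_i=\max\{\beta_j:k_j\ge i\}$, or $0$ if there is no such $j$.

For a nonincreasing $\phi$, round its positive part in this way and its negative part in reverse order. Let $\mathcal V_{w,q}$ be the finite set of all results. The test is

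$$T^{\rm OS}=\inf\Big\{k:\ \sup_{w\le k,\ q\ge2,\ \phi\in\mathcal V_{w,q}}\big[\phi\cdot x^{k,w}-\Lambda_w(\phi)-\log(w^2q^2|\mathcal V_{w,q}|)\big]>\log(3\gamma)\Big\}.$$

It is invariant, and it depends only on $K$ and $\gamma$.

**Theorem 2.** *For all $K$ and $\gamma$, $T^{\rm OS}\in\mathcal C_\gamma$. Under (A), $\mathcal D^\Sigma(T^{\rm OS})\le(1+o(1))\,n^*$.*

*Proof.* By Markov's inequality, the no-change probability of crossing the threshold at a given time is at most

$$\frac1{3\gamma}\sum_{w\ge1}w^{-2}\sum_{q\ge2}q^{-2}<\frac1{2\gamma}.$$

Hence $\mathbb E_\infty T^{\rm OS}\ge\sum_{k\ge0}(1-k/2\gamma)^+\ge\gamma$.

The delay bound is proved in Appendix B. The idea is that the gradient of $\ell$ always lies in the cone of monotone vectors, whose effective dimension is only $\log K$. As a result, one fixed monotone weight vector captures almost all of $D_n$. ∎

**Corollary 1.** *Under (A),*

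$$\mathcal D^\Sigma(T^{\rm OS})\sim\mathcal D^*(\Sigma)\sim n^*.$$

*Every invariant $T\in\mathcal C_\gamma$ satisfies $\mathcal D^\Sigma(T^{\rm OS})\le(1+o(1))\mathcal D^\Sigma(T)$. Moreover, $T^{\rm OS}$ is first-order minimax, among all procedures, over every rotation-closed class of covariances on which (A) holds uniformly.*

*Proof.* Combine Theorems 1 and 2 with the invariance of $T^{\rm OS}$. The convergence is uniform because $\Sigma$ may depend arbitrarily on $\gamma$. ∎

### C. The optimal delay in closed form

For $0\le t<\|H\|^{-2}$, put

$$\mathsf F(t)=-\frac14\sum_{i,j}\log(1-th_ih_j)=\sum_{k\ge1}\frac{t^kp_k^2}{4k}.$$

This function increases from $0$ to $\infty$. Let $\Psi(t,h)=0$ if $th^2\le1$, and otherwise

$$\Psi(t,h)=\frac12\Big[th-\frac1h-(1+t)\log|h|+(t-1)\log\Big|\frac{1+th}{1+h}\Big|-t\log t\Big].$$

**Theorem 3.** *Assume (A).*

*(a) If $K^2=o(\log\gamma)$, then $n^*\sim\log\gamma/\mathsf I$.*

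*(b) If $\log\gamma=o(K)$, then $n^*\sim Kt^\circ$, where $\mathsf F(t^\circ)=\log\gamma$.*

*(c) Suppose the nonzero eigenvalues $h_1,\dots,h_r$ of $H$ are fixed, and $(\log\gamma)/K\to b_0\in(0,\infty)$. Then $n^*\sim Kt^\circ$, where $t^\circ$ is the unique root of $\sum_j\Psi(t,h_j)=b_0$.*

*Proof.* See Appendix C. ∎

**Remark 1.** For a fixed number of weak spikes, $\mathsf F$ is the limiting divergence found in [10]. Part (b) needs it for arbitrary rank, for all ratios $n/K$, and while it diverges. For one spike, $\Psi$ is the large-deviation cost of the outlying eigenvalue; compare [12].

**Remark 2.** The regime of [6] falls under part (a). For zero-mean data in that regime, the known-parameter delay $b/\mathsf I$ is attainable, so the constant-factor excess delay found there can be removed.

## IV. Examples

These examples evaluate Theorem 3(b); they are not simulations. Assume (A) and $\log\gamma=o(K)$.

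### A. Sources of equal strength

If $H$ has $r$ eigenvalues equal to $h$ and the rest are zero, then

$$\mathcal D^*\sim\frac K{h^2}\big(1-\gamma^{-4/r^2}\big).$$

For fixed $r$ and $h$, the delay is $K/h^2$ to first order. It does not depend on $\gamma$, and it exceeds $\log\gamma/\mathsf I$ by an unbounded factor. For $r^2\gg\log\gamma$, it is $4K\log\gamma/(rh)^2$.

### B. A change with constant total power

If $r/2$ eigenvalues equal $h$ and $r/2$ equal $-h$, then

$$\mathcal D^*\sim\frac K{h^2}\sqrt{1-\gamma^{-8/r^2}}.$$

For a dense change, $r=K$, this is $\sqrt{8\log\gamma}/h^2$. The optimal delay can thus be constant in $\gamma$, of order $\sqrt{\log\gamma}$, or of order $\log\gamma$. The test $T^{\rm OS}$ attains it in each case without knowing which case holds.

## V. Conclusion

The unavoidable delay for an unknown covariance change is the time the sample eigenvalues need to collect $\log\gamma$ nats. Under (A), not knowing the post-change eigenvalues costs nothing to first order, and the whole cost of dimension comes from the eigenvectors.

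Several questions remain. For general spectra with $K\lesssim\log\gamma\lesssim K^2$, we characterize the delay through $D_n$ but give no closed form. The test needs the normalizers $\Lambda_w$, and we have not studied its computational cost. Simultaneous changes of mean and covariance are not covered.

## Appendix A: A bound on the oracle weights

Let $s_i=\sqrt{x_i}$ and $s_i^0$ be the singular values of $X$ and $G$. Put $\kappa=1+\sqrt t$ and $y_i=(x_i-n-K)/\sqrt{nK}$.

**Lemma 4.** *Let $M^{-1}I\preceq\Sigma\preceq MI$, $K\to\infty$, $t\to t_\infty\in[0,\infty]$ and $(1+t)p_2=o(K)$. Suppose $t\|H\|^2\le1-\varepsilon$ for a fixed $\varepsilon>0$. Then, outside an event of probability $e^{-cK}$,*

$$\max_i|\xi_i-\bar\xi|\le C\kappa p_2/K.$$

*Proof.* **Step 1: the bulk.** Mirsky's inequality gives

$$\mathbb E\sum_i(s_i-s_i^0)^2\le\mathbb E\|(\Sigma^{1/2}-I)G\|_F^2\le np_2=o(K^2).$$

If $t_\infty>0$, the empirical law of the $y_i$ thus has the same limit $\mu$ as when $\Sigma=I$. This is the rescaled Marchenko–Pastur law, or the semicircle law if $t_\infty=\infty$ [19]. Its standard properties are

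$$\Big(1+\frac1{t_\infty}+\frac y{\sqrt{t_\infty}}\Big)\mu(dy)=\rho_{\rm sc}(dy),\qquad\int\frac{d\mu}{2-y}=\frac1{1+t_\infty^{-1/2}},\qquad\int\frac{d\mu}{2+y}=\frac1{1-t_\infty^{-1/2}}.\tag{3}$$

Here $\rho_{\rm sc}$ is the semicircle law on $[-2,2]$. The last identity is for $t_\infty\ge1$, with value $\infty$ at $t_\infty=1$. This step does not use the bound on $t\|H\|^2$.

**Step 2: the edges.** Let $g\in\mathbb R^K$ and $g'\in\mathbb R^n$ be independent standard Gaussian vectors. For unit $v$, put $Y(v)=|\Sigma^{1/2}v||g'|+v^\top\Sigma^{1/2}g$. The Sudakov–Fernique and Gordon inequalities [20] give $\mathbb Es_1\le\mathbb E\max_vY(v)$ and $\mathbb Es_K\ge\mathbb E\min_vY(v)$.

Fix $\eta>0$. Let $Q$ project onto the eigenvectors of $H$ with $\kappa|h_j|>\eta$. Its rank is $o(K)$. Put $\alpha=|Qv|^2$, and let $h_-$ be the norm of the negative part of $H$. Then

$$-h_-\alpha-\eta/\kappa\le v^\top Hv\le\|H\|\alpha+\eta/\kappa,\qquad|v^\top\Sigma^{1/2}g|\le\sqrt{(1-\alpha)(1+\eta)}\,|g|+\sqrt M|Qg|.$$

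Up to an error with mean $O(\eta\sqrt K)+o(\sqrt K)$, uniformly in $v$,

$$\sqrt{n(1-h_-\alpha)}-\sqrt{K(1-\alpha)}\le Y(v)\le\sqrt{n(1+\|H\|\alpha)}+\sqrt{K(1-\alpha)}.$$

Since $\sqrt t\|H\|\le1$, the left side is smallest and the right side is largest at $\alpha=0$. Hence

$$\mathbb Es_1\le\sqrt n+\sqrt K+o(\sqrt K),\qquad\mathbb Es_K\ge\sqrt n-\sqrt K-o(\sqrt K).$$

Step 1 gives the reverse inequality for $s_1$ if $t_\infty>0$, and for $s_K$ if $t_\infty>1$. If $t_\infty=0$, the reverse inequality for $s_1$ follows from $s_1\ge|X_1|$.

Each $s_i$ is a $\sqrt M$-Lipschitz function of $G$. By Gaussian concentration and (3), for every $\eta>0$ there are $\delta>0$ and an event $E$, with $\mathbb P(E^c)\le e^{-cK}$, on which the following hold.

- Both $s_1$ and $s_1^0$ are within $\eta\sqrt K$ of $\sqrt n+\sqrt K$, and $\kappa\sum_{j>\delta K}(x_1-x_j)^{-1}\ge1-\eta$. If $t_\infty=0$, the zero eigenvalues supply this sum.
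- If $t_\infty>1$, both $s_K$ and $s_K^0$ are within $\eta\sqrt K$ of $\sqrt n-\sqrt K$, and $(\sqrt t-1)\sum_{j\le(1-\delta)K}(x_j-x_K)^{-1}\ge1-\eta$.
- If $t_\infty=1$, then $\sum_{j\le(1-\delta)K}(x_j-x_K)^{-1}\ge1/\eta$.

Identify $B$ with $V^\top\Xi V$. For $i\le m$, let $\tilde v_i$ be the $i$th right singular vector of $X$. It lies in the row space of $G$, and $B_{ii}=1-|G\tilde v_i|^2/x_i$. On $E$, therefore, $B_{11}\ge-C\eta/\kappa$. If $t_\infty>1$, also $B_{KK}\le C\eta/\kappa$. These constants do not depend on $\eta$.

From now on, fix a spectrum $x$ with $\mathbb P(E^c\mid x)\le1/K$. By Markov's inequality, the remaining spectra have exponentially small probability.

**Step 3: a rotation identity.** Integration by parts along rotations in the $(i,j)$ plane gives

$$[F]_i-[F]_j=(x_i-x_j)\langle F_{ij}B_{ij}\rangle,\qquad\sum_{j\ne i}\langle F_{ij}B_{ij}\rangle=\langle(FB)_{ii}-F_{ii}B_{ii}\rangle.\tag{4}$$

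By Lemma 1 and continuity, every term of the sum is nonnegative when $f$ is nonincreasing.

Let $f\ge0$ be nonincreasing. For $j>\delta K$, we have $[F]_j\le\operatorname{tr}F/(\delta K)$. Keeping only these terms in (4), with $i=1$, gives

$$(1-\eta)\Big([F]_1-\frac{\operatorname{tr}F}{\delta K}\Big)^+\le(\kappa a_1^++C\eta)[F]_1+\frac{C\|F\|}K.$$

With $h=\|H\|$,

$$\kappa a_1^+\le\frac{\kappa h}{1+h}=1-\frac{1-\sqrt th}{1+h}\le1-c.$$

For small $\eta$, it follows that $[F]_1\le C\operatorname{tr}F/K$. For nondecreasing $f\ge0$, this bound is immediate from Lemma 1. Splitting $B^2$ into the squares of the positive and negative parts of $B$ gives $[B^2]_1\le Cp_2/K$.

If $t_\infty>1$, the same argument at $i=K$ gives $[B^2]_K\le Cp_2/K$. Here one takes $f\ge0$ nondecreasing and uses

$$(\sqrt t-1)a_K^-=\frac{(\sqrt t-1)h_-}{1-h_-}=1-\frac{1-\sqrt th_-}{1-h_-}\le1-c.$$

If $t_\infty=1$, the same bound follows from the third property of $E$, because the right side of the second identity in (4) is at most $2\|\Xi\|[F]_K$ in absolute value.

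**Step 4: conclusion.** Apply (4) with $F=B$. Since $x_1-x_K\le C\kappa K$,

$$K(\xi_1-\bar\xi)\le(x_1-x_K)[B^2]_1\le C\kappa p_2.$$

If $t_\infty\ge1$, the same bound holds for $K(\bar\xi-\xi_K)$. If $t_\infty<1$, then $\xi$ is constant on the $K-n$ zero eigenvalues, so $(K-n)(\bar\xi-\xi_K)\le n(\xi_1-\bar\xi)$. Since $\xi$ is monotone, the lemma follows. ∎

## Appendix B: Proof of Theorem 2

Fix a window length $n$ and restrict all vectors to their first $m$ coordinates. Put

$$\bar x=\mathbb Ex,\qquad\Lambda=\Lambda_n,\qquad\Gamma(\phi)=\phi\cdot\bar x-\Lambda(\phi).$$

The function $\Gamma$ is concave. We use Pisier's inequality [21]: for convex $\Theta$, locally Lipschitz $f$ and an independent copy $G'$ of $G$,

$$\mathbb E\,\Theta(f(G)-f(G'))\le\mathbb E\,\Theta\big(\tfrac\pi2\nabla f(G)\cdot G'\big).$$

Since $|\nabla_G(e\cdot x)|^2\le4M\sum_ie_i^2x_i$, it implies

$$\mathbb E(e\cdot(x-\bar x))^4\le C(N|e|^2)^2\qquad(e\in\mathbb R^m).\tag{5}$$

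**Step 1: one monotone weight vector suffices.** Let $\phi(x)=\xi/2$ and $\bar\phi=\mathbb E\phi(x)$. Then $\bar\phi$ is nonincreasing, $\|\bar\phi\|_\infty\le M$ and $N|\bar\phi|^2\le J$. We claim that

$$\Gamma(\bar\phi)\ge D_n-C\sqrt{J\log(em)}.\tag{6}$$

The argument adapts the low-complexity gradient method of nonlinear large deviations [22].

By convexity, $\ell(x')\ge\ell(x)+\phi(x)\cdot(x'-x)$. Exponentiate and integrate over $x'$ under no change, where $\mathbb E_\infty e^\ell=1$. This gives $\ell(x)\le\phi(x)\cdot x-\Lambda(\phi(x))$. Jensen's inequality for $\Lambda$ then yields

$$D_n\le\Gamma(\bar\phi)+\mathbb E[\phi(x)\cdot z],\qquad z=x-\bar x.$$

Let $\Pi$ be the projection onto the cone of nonincreasing vectors. By Lemma 1, $\phi(x)\cdot z\le|\phi(x)||\Pi z|$. The min–max formula of isotonic regression [23] gives

$$\min_{j\le i}\frac{z_j+\dots+z_m}{m-j+1}\le(\Pi z)_i\le\max_{j\ge i}\frac{z_1+\dots+z_j}j.$$

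By (5), a sum of $k$ consecutive $z_j$ has fourth moment at most $C(Nk)^2$. Móricz's maximal inequality [24] extends this bound, with a larger $C$, to the maximum of the first $k$ partial sums. Summing over dyadic ranges gives

$$\mathbb E(\Pi z)_i^2\le CN\Big(\frac1i+\frac1{m+1-i}\Big).$$

Hence $\mathbb E|\Pi z|^2\le CN\log(em)$, and the Cauchy–Schwarz inequality proves (6).

**Step 2: the dictionary.** There are $O(q\log q)$ levels above $1/q$, each with at most $m+1$ possible counts. The remaining $O(q\log(eN))$ counts form a monotone sequence in a set of size $O(q\log(eN))$. Thus

$$\log|\mathcal V_{n,q}|\le Cq^2\log(eN).\tag{7}$$

If $\phi$ is nonincreasing and $\|\phi\|_\infty\le M\le q$, its rounding $\phi'$ satisfies

$$|\phi'|\le|\phi|,\qquad\|\phi-\phi'\|_\infty\le2M/q,\qquad N|\phi-\phi'|^2\le(3N|\phi|^2+4)/q.\tag{8}$$

Indeed, rounding moves every entry toward zero, and entries of size at least $2/q$ lose at most a factor $1+1/q$. For the last bound, levels and counts each lose at most a factor $1+1/q$, and entries below the lowest level are smaller than $2/(qN)$. So

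$$|\phi'|^2\ge(1+1/q)^{-3}\big(|\phi|^2-4/(q^2N)\big).$$

Combine this with $|\phi-\phi'|^2\le|\phi|^2-|\phi'|^2$.

**Step 3: the cost of rounding.** If $\|e\|_\infty\le1/10$, then

$$\Gamma(e)\ge-D_n-40N|e|^2-1.\tag{9}$$

To see this, the Donsker–Varadhan inequality gives $-e\cdot\bar x\le D_n+\Lambda(-e)$. Pisier's inequality gives

$$\Lambda(e)+\Lambda(-e)\le\log\mathbb E_\infty e^{5S^2},\qquad S^2=\sum_ie_i^2x_i.$$

Under no change, $S$ is $\|e\|_\infty$-Lipschitz in $G$ and has mean at most $2\sqrt N|e|$. Gaussian concentration bounds the last logarithm by $40N|e|^2+1$, which proves (9).

Let $0<\eta<1$, and let $\phi'$ be the rounding of $(1-\eta)\bar\phi$. Write $\phi'=(1-\eta)\bar\phi+\eta e$. If $q\eta\ge20M$, then concavity, (6), (8) and (9) give

$$\Gamma(\phi')\ge(1-2\eta)D_n-C\sqrt{J\log(em)}-\frac{C(J+1)}{q\eta}-1.\tag{10}$$

**Step 4: choice of the window.** The information can grow abruptly near a spectral phase transition, so we choose a window at which its growth is controlled. This step is in the spirit of the differential inequalities used for cutoff in [25].

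Fix $0<\varepsilon<1$, put $u_n=D_n/b$, and consider $(1+\varepsilon)n^*\le n\le(1+2\varepsilon)n^*$. In this range, $u_n\ge1+\varepsilon$. Also $u_{n+1}\le2u_n$, since $\Delta_n\le\mathsf I\le b$. Therefore

$$\sum_n\frac{u_{n+1}-u_n}{u_n^{3/2}}\le2^{3/2}\int_1^\infty u^{-3/2}du<6.$$

The range contains at least $\varepsilon n^*/2$ integers, so one of them satisfies $n\Delta_n\le36bu_n^{3/2}/\varepsilon$. Fix this $n$ and write $u=u_n$. By Lemma 3, $J=O(bu^{3/2})$.

Choose

$$\eta=\big(\log(eN)/b\big)^{1/5},\qquad q=\lceil\sqrt u/\eta^2\rceil.$$

By (A) and (2), $\eta\to0$. Since $D_n=ub$, we obtain

$$\sqrt{J\log(em)}=O(\eta^{5/2}D_n),\qquad\frac J{q\eta}=O(\eta D_n),\qquad\log(n^2q^2|\mathcal V_{n,q}|)=O(\eta D_n).$$

Moreover, (5) gives $\operatorname{Var}(\phi'\cdot x)=O(J)=o(D_n^2)$. By (10) and Chebyshev's inequality, with probability tending to one the term $(n,q,\phi')$ of the scan is at least $(1-o(1))D_n>\log(3\gamma)$.

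Successive blocks of $n$ post-change observations are independent of each other and of the past. Each block causes a threshold crossing with probability $1-o(1)$. Hence

$$\mathcal D^\Sigma(T^{\rm OS})\le(1+o(1))n\le(1+2\varepsilon+o(1))n^*.$$

Let $\varepsilon\downarrow0$. ∎

## Appendix C: Proof of Theorem 3

### A. Part (a)

The difference $n\mathsf I-D_n\ge0$ is the mutual information between the rotation and the data. The orbit of $\Sigma$ has an $\eta\sqrt{p_2}$-net in Frobenius norm with at most $(3/\eta)^{K^2}$ points. Comparison with the uniform mixture over this net gives

$$n\mathsf I-D_n\le K^2\log(3/\eta)+C\eta^2n\mathsf I.$$

Take $n\asymp b/\mathsf I$ and let $\eta\downarrow0$.

### B. Two tools

**Fisher information.** Let $\Phi(\lambda)$ be the value of $\mathbb E\sum_ix_i\xi_i^2=\mathbb E|\nabla_X\ell|^2$ when $H$ is replaced by $\lambda H$, $0<\lambda\le1$. This replacement is the Ornstein–Uhlenbeck map $X\mapsto\sqrt\lambda X+\sqrt{1-\lambda}\,G'$. De Bruijn's identity and the decay of relative Fisher information [26] give

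$$D_n=\int_0^1\frac{\Phi(\lambda)}{2\lambda}\,d\lambda,\qquad\Phi(\lambda)\le\lambda\Phi(1).\tag{11}$$

**A resolvent estimate.** Suppose $K\to\infty$, $t\to t_\infty>0$ and $(1+t)p_2=o(K)$. Put

$$A=\sqrt tH,\qquad\rho=\frac1{nK}\sum_ix_i\delta_{y_i}.$$

The mass of $\rho$ tends to $1$ in $L^2$. By (3), $\rho\to\rho_{\rm sc}$ weakly in probability.

Fix a nonreal $\zeta=\omega+1/\omega$ with $|\omega|>1$. Put $z=n+K+\zeta\sqrt{nK}$ and $R=(z-W)^{-1}$. Gaussian integration by parts gives

$$\mathbb E[WR]=\Sigma(\tau\,\mathbb ER+\mathcal E),\tag{12}$$

where

$$\tau=n+\mathbb E\operatorname{tr}WR,\qquad\mathcal E=\mathbb E\big[(\operatorname{tr}WR-\mathbb E\operatorname{tr}WR)R+WR^2\big].$$

We have $WR=zR-I$, $|z|=O(n)$ and $\|R\|=O((nK)^{-1/2})$. For a fixed symmetric $Q$, the Poincaré inequality gives

$$\operatorname{Var}\operatorname{tr}(QWR)\le C|z|^2\,\mathbb E\|RQRX\|_F^2=O(t\|Q\|_F^2/K).\tag{13}$$

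Taking $Q=I$ shows that $\|\mathcal E\|=O(1/K)$. Also,

$$\frac{\mathbb E\operatorname{tr}WR}{\sqrt{nK}}=\mathbb E\int\frac{d\rho}{\zeta-y}\to\frac1\omega.$$

It follows that $\tau/n\to1+1/(\omega\sqrt{t_\infty})$ and $\omega':=\sqrt t(z-\tau)/\tau\to\omega$. Solving (12) gives

$$\mathbb ER=\frac{\sqrt t}\tau(\omega'-A)^{-1}(I+\Sigma\mathcal E).\tag{14}$$

### C. Part (b)

Assume $b=o(K)$ and put $P_k=\operatorname{tr}A^k=t^{k/2}p_k$.

**Below the spectral threshold.** Suppose $t\|H\|^2\le1-\varepsilon$ and $P_1^2+P_2^2=O(b)$. We show that

$$D_n=\mathsf F(t)+o(b).\tag{15}$$

The hypotheses persist when $H$ is replaced by $\lambda H$. By (11) and dominated convergence, it suffices to prove

$$\Phi(1)=\sum_{k\ge1}P_k^2+o(b).$$

Assume $t\to t_\infty$. Lemma 4 applies, since $(1+t)p_2=O(\sqrt b)$. Its exceptional event contributes $O(Np_2e^{-cK/2})=o(1)$ to $\Phi(1)$.

If $t_\infty=0$, then $\xi_i=(p_1+O(p_2))/K$ outside that event, and $\mathbb E\operatorname{tr}W\sim nK$. Since $tp_2^2=o(b)$, we get $\Phi(1)=P_1^2+o(b)$. The terms with $k\ge2$ total $O(t^2p_2^2)=o(b)$.

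If $t_\infty>0$, put $\chi(y_i)=\sqrt{nK/b}\;\xi_i$, so that $\Phi(1)/b=\mathbb E\int\chi^2d\rho$. By Lemmas 1 and 4, $\chi$ is monotone, and it is uniformly bounded outside the exceptional event. Along a subsequence, $P_k/\sqrt b\to\pi_k$ for every $k$. The convergence is dominated by a geometric sequence, because $|P_k|\le P_2\|A\|^{k-2}$ for $k\ge2$.

Since $\Xi\Sigma=H$, equations (12) and (14) give

$$\mathbb E\operatorname{tr}(\Xi WR)=\operatorname{tr}A(\omega'-A)^{-1}+O(1)=\sum_{k\ge1}P_k(\omega')^{-k}+O(1).$$

By (13), the variance of $\operatorname{tr}(\Xi WR)$ is $o(1)$. Its conditional mean given $x$ is $\sqrt b\int\chi\,d\rho/(\zeta-y)$. Thus, in probability,

$$\int\frac{\chi\,d\rho}{\zeta-y}\to\sum_k\pi_k\omega^{-k}=\int\frac{\chi_\infty\,d\rho_{\rm sc}}{\zeta-y},\qquad\chi_\infty=\sum_k\pi_k\mathsf U_{k-1}.$$

Here $\mathsf U_k$ are the Chebyshev polynomials orthonormal for $\rho_{\rm sc}$, and $\chi_\infty$ is continuous. Hence $\chi\,d\rho\to\chi_\infty d\rho_{\rm sc}$ weakly.

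Each value of the monotone function $\chi$ lies between its averages over short intervals on either side. Therefore $\chi\to\chi_\infty$ uniformly on compact subsets of $(-2,2)$, in probability. Boundedness now gives $\mathbb E\int\chi^2d\rho\to\sum_k\pi_k^2$, which proves (15).

**Above the spectral threshold.** Suppose $(1+t)p_2=o(K)$ and an eigenvalue of $A$ tends to a finite $\theta$ with $|\theta|>1$. Then $t_\infty>0$, and $t_\infty>1$ if $\theta<0$.

Consider the expected spectral measure of $(W-n-K)/\sqrt{nK}$ at the corresponding eigenvector of $A$. By (14), its Stieltjes transform tends to

$$\big[(1+1/(\omega\sqrt{t_\infty}))(\omega-\theta)\big]^{-1}.$$

This function has a pole at $\zeta=\theta+1/\theta\notin[-2,2]$, so the limiting measure has an atom there. With probability bounded away from zero, some $y_i$ lies in any fixed neighborhood of this point.

Under no change, that event has probability at most $e^{-cK}$ for a small neighborhood, by the tail bounds for extreme singular values [20]. Data processing gives

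$$D_n\ge cK-\log2\gg b.\tag{16}$$

**Conclusion of (b).** First, $Kt^\circ\to\infty$. Otherwise $t^\circ\to0$ along a subsequence, and $p_1^2\le Kp_2$ would give $\mathsf F(t^\circ)=O(p_2)+o(p_2^2)=o(b)$.

The ratio $\mathsf F(t)/t$ is increasing, and $P_1^2+P_2^2=O(b)$ whenever $t=O(t^\circ)$. For $n=\lfloor(1-\varepsilon)Kt^\circ\rfloor$, equation (15) gives $D_n<b$ eventually.

For $n=\lceil(1+\varepsilon)Kt^\circ\rceil$, pass to a subsequence on which $t^\circ\|H\|^2$ converges. If the limit is below $1$ and $\varepsilon$ is small, (15) gives $D_n>b$. If the limit is $1$, (16) gives $D_n>b$. Thus $n^*\sim Kt^\circ$.

### D. Part (c)

Let $n/K\to t\in(0,\infty)$, and replace $H$ by $\lambda H$. We use the theorem of Baik and Silverstein [27]. Each $u=\lambda h_j$ with $tu^2>1$ produces one extreme eigenvalue with

$$x_i/n\to\varrho(u)=(1+u)\Big(1+\frac1{tu}\Big).$$

All other eigenvalues of fixed rank from the top tend to $(1+t^{-1/2})^2$ after division by $n$. Those of fixed rank from the bottom tend to $((1-t^{-1/2})^+)^2$.

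The nonzero $x_i$ are the eigenvalues of $G^\top(I+\lambda H)G$ on the row space of $G$. The sum of the $k$ largest is convex in $\lambda$, and the sum of the $k$ smallest is concave. The limits are differentiable in $\lambda$, so the derivatives also converge. They converge in $L^2$, since they are bounded by $C\|G\|^2/n$. With $\Xi$ now formed from $I+\lambda H$,

$$\lambda\,\frac{dx_i}{d\lambda}=x_i\,v_i^\top\Xi v_i.$$

Conditioning on $x$ shows that $x_i\xi_i/n\to u\varrho'(u)$ for each outlier. For every other extreme eigenvalue, $x_i\xi_i^2/n\to0$. When $x_i/n\to0$, this follows from the boundedness of $\xi_i$.

The vector $\xi$ is monotone and $\sum_i|\xi_i|=O(1)$. Hence $|\xi_i|\le C/\min(i,K+1-i)$, and the indices farther than $k$ from both ends contribute $O(1/k)$ to $\Phi(\lambda)/n$. Therefore

$$\frac{\Phi(\lambda)}K\to\sum_{u=\lambda h_j,\ tu^2>1}\frac{t\,(u\varrho'(u))^2}{\varrho(u)}=\sum_{u=\lambda h_j,\ tu^2>1}\frac{(tu^2-1)^2}{u(1+u)(1+tu)}.$$

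By (11) and partial fractions,

$$\frac{D_n}K\to\sum_{j:\,th_j^2>1}\int_{\operatorname{sgn}(h_j)/\sqrt t}^{h_j}\frac{(tu^2-1)^2}{2u^2(1+u)(1+tu)}\,du=\sum_j\Psi(t,h_j).$$

The limit is convex in $t$, by Lemma 2. It vanishes for $t\le\|H\|^{-2}$ and is positive afterwards, so it crosses $b_0$ exactly once. This proves (c). ∎
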